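\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{\triangleq}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On Subadditive Mutual $f$-Information: A Complete Characterization and a Golden-Ratio Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inequality $I_f(X;YZ)\leq I_f(X;Y)+I_f(X;Z)$ for mutual $f$-information, where $Y$ and $Z$ are conditionally independent given $X$. Polyanskiy and Wu asked which convex generators satisfy it besides those of the Kullback--Leibler and Jeffreys divergences, and Abin and Gohari recently gave a sufficient condition. We give a necessary and sufficient condition that applies to every convex $f$, with no smoothness assumption. It takes the form of an explicit family of two-variable inequalities. In particular, subadditivity holds in general once it holds for quaternary $X$ and binary $Y$ and $Z$.

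We then resolve the condition completely for two classes. Among symmetric $f$-divergences, only the multiples of the Jeffreys divergence give a subadditive information. The power divergence of order $s$ gives a subadditive information if and only if $(\sqrt5-1)/2\leq s\leq1$. The orders $s<1$ in this range give bounded subadditive informations, which the earlier sufficient condition cannot produce.
\end{abstract}

\section{Introduction}

If two observations $Y$ and $Z$ are conditionally independent given $X$, then Shannon's mutual information satisfies $I(X;YZ)\leq I(X;Y)+I(X;Z)$. This is the step that reduces a converse for a memoryless channel to a single letter. It also controls the flow of information in broadcasting on trees \cite{evans}.

One may ask for which other divergences the same step is available. Let $f:(0,\infty)\to\R$ be convex with $f(1)=0$. The $f$-divergence of Ali and Silvey \cite{ali} and Csisz\'ar \cite{csiszar} induces the \emph{mutual $f$-information} \cite{ziv}
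\begin{align}
    I_f(X;Y)\defeq D_f(p_{XY}\|p_X\otimes p_Y)
    =\sum_{x,y}p(x)p(y)f\left(\frac{p(x,y)}{p(x)p(y)}\right).
\end{align}
We call $f$ \emph{subadditive} if
\begin{align}\label{eq:sub}
    I_f(X;YZ)\leq I_f(X;Y)+I_f(X;Z)
\end{align}
for every Markov chain $Y\to X\to Z$ of finite random variables. Equivalently, $I_f(X^n;Y^n)\leq\sum_iI_f(X_i;Y_i)$ for every product channel and every joint law of the inputs.

Two subadditive generators are classical. They are $x\ln x$, for the Kullback--Leibler (KL) divergence, and $(x-1)\ln x$, for the Jeffreys (symmetrized KL) divergence. The latter gives equality in \eqref{eq:sub}, which K\"ulske and Formentin used to prove non-reconstruction on trees \cite{kulske}. For the $\chi^2$-divergence, subadditivity is known in certain symmetric binary models \cite{abbe}, but it fails in general. Polyanskiy and Wu \cite[Section~7.8]{pw} record the two classical examples and leave open which other generators, if any, are subadditive. The characterization problem is restated in \cite{abin1}.

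The closest earlier work is by Abin and Gohari \cite{abin2}, who found further examples. Put $g(x)=x^2f''(x)$. For $f$ continuous on $[0,\infty)$ and four times continuously differentiable on $(0,\infty)$, they prove that $f$ is subadditive if $g''<0$ and there are constants $\eta>0$ and $\ell\in\R$ such that
\begin{align}\label{eq:AG}
    g(x)+\frac{2(g'(x)-\eta)^2}{-g''(x)}\leq2\eta+(x-1)\ell,\qquad x>0.
\end{align}
They point out that this is not a characterization. Every generator satisfying \eqref{eq:AG} grows like $x\ln x$ (see Remark~\ref{rem:AG}). The behavior of the divergence itself on product distributions is a separate question, studied in \cite{abin1,cruz}.

We obtain three main results.
\begin{enumerate}[\rm (i)]
\item \emph{Characterization of subadditive generators.}
Theorem~\ref{thm:main} gives a necessary and sufficient condition for an arbitrary convex $f$ to be subadditive. The differentiability needed to state it is shown to follow from \eqref{eq:sub}. The theorem also bounds the sizes of all three alphabets simultaneously.

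\item \emph{Symmetric divergences.}
Theorem~\ref{thm:symmetric} shows that, up to scaling, the Jeffreys divergence is the only symmetric $f$-divergence with a subadditive information.

\item \emph{Power divergences.}
Theorem~\ref{thm:power} shows that the power divergence of order $s\in\R$ has a subadditive information exactly when
\[
    \frac{\sqrt5-1}{2}\leq s\leq1.
\]
Thus subadditivity does not require a KL component, and a subadditive information can be bounded uniformly over all alphabets.
\end{enumerate}

Two standard tools enter the proof of Theorem~\ref{thm:main}: binary auxiliary variables with one rare outcome, and supporting hyperplanes of upper concave envelopes (see, e.g., \cite{agkn,nair}). We apply the first to both observations in turn. As a result, we only need a comparison with tangent planes at the prior, while the argument of \cite{abin2} establishes concavity on the whole probability simplex.

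\subsection{Organization}

Section~\ref{sec:criterion} states the characterization. Section~\ref{sec:constraints} derives restrictions on subadditive generators and treats symmetric divergences. Section~\ref{sec:power} determines the subadditive power divergences, and Section~\ref{sec:future} lists two questions. The longer proofs are in the appendices.

\subsection{Notations}

Random variables take finitely many values, and $\cX,\cY,\cZ$ denote the supports of $X,Y,Z$. We set $f(0)\defeq\lim_{x\downarrow0}f(x)$ and $f'(\infty)\defeq\lim_{x\to\infty}f(x)/x$. Either limit may be $+\infty$.

Adding a multiple of $x-1$ to $f$ does not change $I_f$. After subtracting a supporting line, we therefore assume throughout that
\[
    f\geq0=f(1).
\]
In particular, $f'(1)=0$ whenever this derivative exists. The \emph{power generators} are
\begin{align}\label{eq:power}
    f_s(x)\defeq\frac{x^s-sx+s-1}{s(s-1)}\quad(s\neq0,1),\qquad
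    f_1(x)\defeq x\ln x-x+1,\qquad
    f_0(x)\defeq x-1-\ln x.
\end{align}
All of them satisfy $f_s''(1)=1$. The Jeffreys generator is $f_0+f_1$.

\section{The subadditivity criterion}\label{sec:criterion}

\subsection{Likelihood-ratio representation}

Let $Y\to X\to Z$ have a strictly positive joint distribution. Define
\[
    u_y(x)\defeq\frac{p(y|x)}{p(y)},\qquad
    v_z(x)\defeq\frac{p(z|x)}{p(z)},\qquad
    c_{yz}\defeq\E_X[u_yv_z]=\frac{p(y,z)}{p(y)p(z)}.
\]
Then
\begin{align}\label{eq:means}
    \E_X[u_y]=1\ \text{ for every }y,\qquad
    \sum_yp(y)u_y(x)=1\ \text{ for every }x,
\end{align}
and likewise for $v_z$. Conversely, positive functions $u_y$ and weights $p(y)$ satisfying \eqref{eq:means} define a channel $p(y|x)=p(y)u_y(x)$. In this notation,
\begin{align}\label{eq:defect}
    I_f(X;YZ)-I_f(X;Y)-I_f(X;Z)
    =\sum_{y,z}p(y)p(z)\,\E_X\left[c_{yz}f\left(\frac{u_yv_z}{c_{yz}}\right)-f(u_y)-f(v_z)\right].
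\end{align}

\subsection{Regularity of subadditive generators}

\begin{definition}
We call $f$ \emph{regular} if it is continuously differentiable on $(0,\infty)$ and $f''(1)$ exists and is finite.
\end{definition}

\begin{proposition}\label{prop:regular}
Suppose that \eqref{eq:sub} holds whenever $|\cX|\leq4$ and $|\cY|=|\cZ|=2$. Then $f$ is regular, and for all $u,v>0$,
\begin{align}\label{eq:scalar}
    f(uv)-f(u)-(v-1)uf'(u)\leq f(v)+(u-1)\big[vf'(v)-f''(1)(v-1)\big].
\end{align}
\end{proposition}

See Appendix~\ref{app:regular} for the proof.

\subsection{A necessary and sufficient condition}

For regular $f$ and $u,v,c>0$, define
\begin{align}\label{eq:R}
    R_f(u,v,c)\defeq cf\left(\frac{uv}{c}\right)-cf(u)-cf(v)
    +(c-v)uf'(u)+(c-u)vf'(v)+f''(1)(c-1).
\end{align}

\begin{theorem}\label{thm:main}
Let $f:(0,\infty)\to\R$ be convex with $f\geq0=f(1)$. The following are equivalent.
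\begin{enumerate}[\rm (i)]
    \item $f$ is subadditive.
    \item Inequality \eqref{eq:sub} holds whenever $|\cX|\leq4$ and $|\cY|=|\cZ|=2$.
    \item $f$ is regular, and all jointly distributed positive random variables $U,V$ with $\E[U]=\E[V]=1$ satisfy
    \begin{align}\label{eq:moment}
        \E\big[R_f(U,V,c)\big]\leq0,\qquad\text{where }c=\E[UV].
    \end{align}
    \item $f$ is regular, and for every $c>0$ there exist $\alpha,\lambda\in\R$ such that
    \begin{align}\label{eq:pointwise}
        R_f(u,v,c)\leq\alpha(u+v-2)+\lambda(uv-c)\qquad\text{for all }u,v>0.
    \end{align}
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:main} for the proof.

\begin{example}\label{ex:KL}
Substitution in \eqref{eq:R} gives
\begin{align*}
    R_{f_1}(u,v,c)&=c(u+v-2)-(1+\ln c)(uv-c)-f_1(c),\\
    R_{f_0}(u,v,c)&=(u+v-2)-(uv-c)+f_1(c).
\end{align*}
For $a,b\geq0$ and $f=af_1+bf_0$, the left-hand side of \eqref{eq:moment} equals $(b-a)f_1(c)$. Hence this generator is subadditive if and only if $a\geq b$. The two classical examples are the extreme cases $b=0$ and $b=a$.
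\end{example}

\section{Restrictions on subadditive generators}\label{sec:constraints}

\subsection{Pointwise bounds and growth}

A subadditive generator lies between the KL and reverse KL generators with the same curvature at $1$.

\begin{proposition}\label{prop:bounds}
Let $f$ be subadditive and put $\sigma=f''(1)$. Then
\begin{align}\label{eq:ode}
    0\leq xf'(x)-\sigma(x-1)\leq f(x),\qquad x>0.
\end{align}
Consequently, $\sigma f_0\leq f\leq\sigma f_1$ on $[1,\infty)$ and $\sigma f_1\leq f\leq\sigma f_0$ on $(0,1]$. In particular, $\sigma>0$ unless $f\equiv0$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq:scalar} is nonnegative by convexity. Letting $u\to\infty$ and $u\downarrow0$ on its right-hand side gives the two inequalities in \eqref{eq:ode}. They say that $f-\sigma f_0$ is nondecreasing and that $(f(x)-\sigma f_1(x))/x$ is nonincreasing. Both functions vanish at $1$.
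\end{proof}

Large values of $c$ in Theorem~\ref{thm:main} impose a further restriction. It is the origin of the golden ratio in Section~\ref{sec:power}.

\begin{proposition}\label{prop:slope}
If $f$ is subadditive and $f'(\infty)<\infty$, then
\begin{align}\label{eq:slope}
    f(0)+f''(1)\leq f'(\infty).
\end{align}
\end{proposition}

\begin{proof}
Fix $c>1$ and take $\alpha,\lambda$ from \eqref{eq:pointwise}. By convexity, $f'(u)\to f'(\infty)$ as $u\to\infty$. Thus $R_f(u,u,c)/u^2\to-f'(\infty)$, so $\lambda\geq-f'(\infty)$. Setting $u=v=1$ in \eqref{eq:pointwise} now gives
\[
    cf(1/c)+f''(1)(c-1)\leq-\lambda(c-1)\leq f'(\infty)(c-1).
\]
Divide by $c$ and let $c\to\infty$.
\end{proof}

\subsection{Symmetric divergences}

We call $f$ \emph{symmetric} if $f(x)-xf(1/x)$ is a multiple of $x-1$. This is the usual condition for $D_f(p\|q)=D_f(q\|p)$ to hold for all $p,q$.

\begin{theorem}\label{thm:symmetric}
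A symmetric generator is subadditive if and only if it is a nonnegative multiple of $(x-1)\ln x$.
\end{theorem}

See Appendix~\ref{app:symmetric} for the proof.

\section{Power divergences}\label{sec:power}

For $0<s<1$, the information generated by $f_s$ is
\[
    I_{f_s}(X;Y)=\frac{1}{s(1-s)}\left(1-\sum_{x,y}p(x,y)^s\big(p(x)p(y)\big)^{1-s}\right).
\]
It never exceeds $1/(s(1-s))$, whatever the alphabets are.

\begin{theorem}\label{thm:power}
For $s\in\R$, the generator $f_s$ is subadditive if and only if
\[
    \frac{\sqrt5-1}{2}\leq s\leq1.
\]
\end{theorem}

Sufficiency rests on a correlation inequality for the gap in the weighted arithmetic--geometric mean inequality. For $0<s<1$, put $t\defeq1-s$ and
\begin{align}
    \delta(x)&\defeq t+sx-x^s=st\,f_s(x),\label{eq:delta}\\
    M(c)&\defeq t^2c^{1+s}+(1-t^2)c^s-(1-st)c-st.\label{eq:M}
\end{align}

\begin{proposition}\label{prop:key}
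Let $(\sqrt5-1)/2\leq s<1$ and $c>0$. If positive random variables $P,Q$ satisfy $\E[P]=\E[Q]=\E[PQ]=1/c$, then
\begin{align}\label{eq:key}
    c^{1+s}\,\E\big[\delta(P)\delta(Q)\big]\geq M(c).
\end{align}
\end{proposition}

See Appendix~\ref{app:key} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The case $s=1$ is in Example~\ref{ex:KL}. For $s>1$, we have $f_s(x)>f_1(x)$ for large $x$, so Proposition~\ref{prop:bounds} excludes $f_s$. For $s<1$, we have $f_s'(\infty)=1/(1-s)$. If $s\leq0$, then $f_s(0)=+\infty$ and \eqref{eq:slope} fails. If $0<s<1$, then \eqref{eq:slope} reads
\[
    \frac1s+1\leq\frac1{1-s},
\]
which is equivalent to $s^2+s\geq1$. This proves necessity.

Now let $(\sqrt5-1)/2\leq s<1$. Expanding \eqref{eq:R} gives
\begin{align*}
    st\,R_{f_s}(u,v,c)
    &=st(c-1)-ct-suv+(ct+sv)u^s+(ct+su)v^s-c^t(uv)^s\\
    &=st(c-1)-ct-suv+c^{-t}(ct+su)(ct+sv)
    -c^{1+s}\,\delta\left(\frac uc\right)\delta\left(\frac vc\right).
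\end{align*}
If $\E[U]=\E[V]=1$ and $\E[UV]=c$, then $\E[(ct+sU)(ct+sV)]=t^2c^2+(1-t^2)c$. Therefore,
\[
    st\,\E\big[R_{f_s}(U,V,c)\big]
    =M(c)-c^{1+s}\,\E\big[\delta(U/c)\delta(V/c)\big].
\]
By Proposition~\ref{prop:key} with $P=U/c$ and $Q=V/c$, this is nonpositive. Theorem~\ref{thm:main} shows that $f_s$ is subadditive.
\end{proof}

\begin{remark}\label{rem:AG}
No generator $f_s$ with $s<1$ can be obtained from \eqref{eq:AG}. Indeed, under that condition $g$ is nonnegative and concave, so $g'$ decreases to a finite limit. If the limit differed from $\eta$, then \eqref{eq:AG} would give $-g''(x)\geq\epsilon/x$ for some $\epsilon>0$ and all large $x$. This contradicts the convergence of $g'$. Hence $xf''(x)\to\eta>0$ and $f(x)\sim\eta x\ln x$. Every nonzero positive mixture of such generators and the two classical ones therefore has $f'(\infty)=+\infty$.
\end{remark}

Table~\ref{tab:summary} collects the conclusions for several standard divergences.

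\begin{table}[h!]
\centering
\caption{Subadditivity of mutual $f$-information for standard divergences}
\label{tab:summary}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcl}
\toprule
\textbf{Divergence} & \textbf{Subadditive} & \textbf{Follows from}\\
\midrule
KL, Jeffreys & Yes & Example~\ref{ex:KL}\\
Power divergence, $(\sqrt5-1)/2\leq s<1$ & Yes & Theorem~\ref{thm:power}\\
\midrule
Power divergence, $s<(\sqrt5-1)/2$ (includes reverse KL) & No & Proposition~\ref{prop:slope}\\
Power divergence, $s>1$ (includes Pearson $\chi^2$) & No & Proposition~\ref{prop:bounds}\\
Squared Hellinger, Jensen--Shannon, triangular discrimination & No & Theorem~\ref{thm:symmetric}\\
Total variation & No & Proposition~\ref{prop:regular}\\
\bottomrule
\end{tabular}
\end{table}

\section{Future work}\label{sec:future}

\textbf{Smaller input alphabets.} Theorem~\ref{thm:main} uses four values of $X$. We do not know whether two or three suffice for every generator.

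\textbf{Fixed priors.} In reconstruction problems the law of $X$ is prescribed, while the argument of Proposition~\ref{prop:slope} uses unbounded likelihood ratios and hence arbitrarily unlikely symbols. For which orders $s$ does \eqref{eq:sub} hold when $X$ is uniform on $q$ symbols?

\appendices

\section{Proof of Proposition~\ref{prop:regular}}\label{app:regular}

Let $J\defeq f'_+(1)-f'_-(1)\geq0$ be the jump of the derivative at $1$. In this appendix, $U$ and $V$ are \emph{independent} positive random variables with mean one, each taking at most two values.

\textbf{Step 1: a scalar inequality.}
Choose $K$ larger than all values of $U$ and $V$. For small $\pi>0$, let $X$ take four values with probabilities $(1-\pi-2K\pi,\ \pi,\ K\pi,\ K\pi)$. Define two binary channels by the likelihood ratios
\[
    u=\left(1,\ U,\ 1-\frac{U-1}{K},\ 1\right),\qquad
    v=\left(1,\ V,\ 1,\ 1-\frac{V-1}{K}\right),
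\]
weighted by the laws of $U$ and $V$. They satisfy \eqref{eq:means}, and $c=\E_X[uv]=1+\pi W$, where $W=(U-1)(V-1)$.

Divide \eqref{eq:defect} by $\pi$ and let $\pi\downarrow0$. Since $\E[W]=0$, the first symbol of $X$ contributes
\[
    \lim_{\pi\downarrow0}\frac{\E[cf(1/c)]}{\pi}=\frac J2\,\E|W|.
\]
The second contributes $\E[f(UV)-f(U)-f(V)]$. The last two contribute zero, by continuity of $f$. Thus
\begin{align}\label{eq:product}
    \E[f(UV)]+\frac J2\,\E|U-1|\,\E|V-1|\leq\E[f(U)]+\E[f(V)].
\end{align}

\textbf{Step 2: differentiability.}
Let $U=1\pm\epsilon$ with equal probabilities. Then $\E[f(U)]=J\epsilon/2+o(\epsilon)$, and $\E[f(UV)]\geq\E[f(V)]$ by Jensen's inequality. Hence \eqref{eq:product} gives $J\,\E|V-1|\leq J$. Let $V$ equal $1/4$ with probability $3/4$ and $13/4$ otherwise. Then $\E|V-1|=9/8$, so $J=0$ and $f'(1)=0$.

For the same $U$ and arbitrary $V$, \eqref{eq:product} now yields
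\[
    \E\big[f((1+\epsilon)V)+f((1-\epsilon)V)-2f(V)\big]\leq o(\epsilon).
\]
The expression inside the expectation is nonnegative. Therefore $f$ has no corner at any value of $V$. Since any positive number can be such a value, $f$ is differentiable on $(0,\infty)$. By convexity, $f'$ is continuous.

\textbf{Step 3: the second derivative at $1$.}
Fix $u>0$. Let $U$ equal $u$ with probability $\epsilon$ and $(1-\epsilon u)/(1-\epsilon)$ otherwise. Differentiating \eqref{eq:product} at $\epsilon=0$, where it is an equality, gives
\begin{align}\label{eq:first-limit}
    \E\big[f(uV)-f(u)-f(V)-(u-1)Vf'(V)\big]\leq0.
\end{align}
For $w\neq1$, put $r(w)\defeq wf'(w)/(w-1)\geq0$. Also put
\[
    T(u,v)\defeq f(uv)-f(u)-f(v)-(v-1)uf'(u)-(u-1)vf'(v).
\]
Fix $v\neq1$. In \eqref{eq:first-limit}, let $V$ equal $v$ with probability $\eta$ and $w=(1-\eta v)/(1-\eta)$ otherwise. Note that $(1-\eta)(w-1)=-\eta(v-1)$. Dividing by $\eta$, we obtain
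\begin{align}\label{eq:second-limit}
    T(u,v)+(u-1)(v-1)r(w)\leq o(1)
\end{align}
as $w\to1$ from the side opposite to $v$. Taking $u=v$ shows that $r$ is bounded near $1$.

Let $S_-$ and $S_+$ be the sets of limit points of $r$ at $1$ from the left and from the right. If $v>1$ and $\sigma\in S_-$, or if $v<1$ and $\sigma\in S_+$, then \eqref{eq:second-limit} gives
\begin{align}\label{eq:T}
    T(u,v)+\sigma(u-1)(v-1)\leq0\qquad\text{for all }u>0.
\end{align}
On the other hand, as $u\to1$,
\[
    T(u,v)=-(u-1)(v-1)r(u)+o(|u-1|).
\]
Taking $v>1$ and $u\downarrow1$ in \eqref{eq:T} gives $\max S_-\leq\min S_+$. Taking $v<1$ and $u\uparrow1$ gives $\max S_+\leq\min S_-$. Hence $r$ has a finite limit at $1$, and this limit is $f''(1)$. With $\sigma=f''(1)$, inequality \eqref{eq:T} is \eqref{eq:scalar} for $v\neq1$. For $v=1$, both sides of \eqref{eq:scalar} vanish.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

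Clearly (i) implies (ii). Taking expectations in \eqref{eq:pointwise} shows that (iv) implies (iii). We prove the other three implications that are needed.

\textbf{(ii) implies (iii).}
By Proposition~\ref{prop:regular}, $f$ is regular. Fix the atoms of $(U,V)$ and the value of $c$, and regard the probabilities of the atoms as variables. They satisfy four linear equations, which prescribe the total mass, $\E[U]$, $\E[V]$ and $\E[UV]$. The left-hand side of \eqref{eq:moment} is linear in these variables, so it has a maximizer with at most four nonzero probabilities. We may therefore assume that $U=u(X)$ and $V=v(X)$ with $|\cX|\leq4$.

For positive functions $u,w$ of $X$ with mean one, put
\[
    A(u,w)\defeq\E_X\big[c'f(uw/c')-f(u)-f(w)\big],\qquad c'=\E_X[uw].
\]
Let $Y$ have likelihood ratio $u$ with probability $\epsilon$ and $u^\epsilon=(1-\epsilon u)/(1-\epsilon)$ otherwise. Define $Z$ in the same way from $v$ and $\eta$. For small $\epsilon,\eta>0$ these are binary channels with positive entries. By (ii) and \eqref{eq:defect},
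\begin{align}\label{eq:four-terms}
    \eta\big[\epsilon A(u,v)+(1-\epsilon)A(u^\epsilon,v)\big]
    +(1-\eta)\big[\epsilon A(u,v^\eta)+(1-\epsilon)A(u^\epsilon,v^\eta)\big]\leq0.
\end{align}
We have $A(1,w)=0$. The derivative of $A(\cdot,w)$ at the constant function $1$ in the direction $u-1$ is
\[
    \E_X\big[(c'-1)f(w)+(u-c')wf'(w)\big].
\]
Divide \eqref{eq:four-terms} by $\epsilon$ and let $\epsilon\downarrow0$. This gives
\begin{align}\label{eq:two-terms}
    \eta A_1(u,v)+(1-\eta)A_1(u,v^\eta)\leq0,
\end{align}
where
\[
    A_1(u,w)\defeq\E_X\big[c'f(uw/c')-f(u)-c'f(w)+(c'-u)wf'(w)\big].
\]
Again $A_1(u,1)=0$. Since $f$ is regular, $A_1(u,\cdot)$ is differentiable at $1$. With $c=\E_X[uv]$, its derivative in the direction $v-1$ is
\[
    D\defeq\E_X\big[(c-1)f(u)+(v-c)uf'(u)\big]-f''(1)(c-1).
\]
Here we used $\E_X[(u-1)(v-1)]=c-1$. Dividing \eqref{eq:two-terms} by $\eta$ and letting $\eta\downarrow0$ gives $A_1(u,v)-D\leq0$, which is \eqref{eq:moment}.

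\textbf{(iii) implies (i).}
First suppose that $p_{XYZ}$ is strictly positive. By \eqref{eq:means},
\[
    \sum_zp(z)c_{yz}=\sum_zp(z)v_z(x)=1,\qquad
    \sum_yp(y)c_{yz}=\sum_yp(y)u_y(x)=1.
\]
Average $R_f(u_y(x),v_z(x),c_{yz})$ with weights $p(x)p(y)p(z)$. The last three terms of \eqref{eq:R} average to zero, and the first three give
\[
    I_f(X;YZ)-I_f(X;Y)-I_f(X;Z)
    =\sum_{y,z}p(y)p(z)\,\E_X\big[R_f(u_y,v_z,c_{yz})\big]\leq0.
\]

For a general Markov chain, replace $u_y$ and $v_z$ by $(1-\epsilon)u_y+\epsilon$ and $(1-\epsilon)v_z+\epsilon$. Call the resulting observations $Y_\epsilon$ and $Z_\epsilon$. By the positive case and convexity,
\[
    I_f(X;Y_\epsilon Z_\epsilon)\leq I_f(X;Y_\epsilon)+I_f(X;Z_\epsilon)\leq I_f(X;Y)+I_f(X;Z).
\]
As $\epsilon\downarrow0$, each term of $I_f(X;Y_\epsilon Z_\epsilon)$ with $p(y,z)>0$ converges in $[0,+\infty]$ to the corresponding term of $I_f(X;YZ)$. The other terms are nonnegative. Thus \eqref{eq:sub} follows.

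\textbf{(iii) implies (iv).}
Fix $c>0$, and let $\mathcal K$ be the convex hull of $\{(u,v,uv):u,v>0\}$. Suppose that $\beta_0+\beta_1u+\beta_2v+\beta_3uv\geq0$ for all $u,v>0$. Sending each variable to $0$ or $\infty$ shows that all four coefficients are nonnegative. Hence a nonzero affine function that is nonnegative on $\mathcal K$ is strictly positive at $(1,1,c)$. It follows that $(1,1,c)$ is an interior point of $\mathcal K$.

For $m\in\mathcal K$, let $\varphi(m)$ be the supremum of $\E[R_f(U,V,c)]$ over positive $U,V$ with $(\E[U],\E[V],\E[UV])=m$. This function is concave and never equals $-\infty$. By (iii), $\varphi(1,1,c)\leq0$. Since this point is interior, $\varphi$ is finite on $\mathcal K$ and has a supergradient $(\alpha_1,\alpha_2,\lambda)$ at $(1,1,c)$. Therefore,
\[
    R_f(u,v,c)\leq\varphi(u,v,uv)\leq\alpha_1(u-1)+\alpha_2(v-1)+\lambda(uv-c).
\]
As $R_f$ is symmetric in $u$ and $v$, \eqref{eq:pointwise} holds with $\alpha=(\alpha_1+\alpha_2)/2$.

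\section{Proof of Theorem~\ref{thm:symmetric}}\label{app:symmetric}

Sufficiency is in Example~\ref{ex:KL}. Let $f\not\equiv0$ be symmetric and subadditive. By Propositions~\ref{prop:regular} and~\ref{prop:bounds}, $f$ is regular and we may scale it so that $f''(1)=1$. Since $f(1)=f'(1)=0$, symmetry gives $f(x)=xf(1/x)$. Define
\[
    F(r)\defeq f(e^{-r})=e^{-r}f(e^r),\qquad r\in\R.
\]
Then $f'(e^r)=F(r)+F'(r)$. For $r\geq0$, convexity and \eqref{eq:ode} give $F'(r)=-e^{-r}f'(e^{-r})\in[0,1]$.

Choose $T_j\to\infty$ such that $F(T_j)/T_j$ converges to some $\theta\in[0,1]$. Write $\langle h\rangle\defeq\lim_jT_j^{-1}\int_0^{T_j}h(r)\,dr$ when the limit exists. For fixed $L\in\R$, we have $\int_0^T[F(r+L)-F(r)]\,dr=LF(T)+O(1)$. Hence
\begin{align}\label{eq:averages}
    \langle F'\rangle=\theta,\qquad\langle F(\cdot+L)-F\rangle=\theta L.
\end{align}

We first show that $\theta\geq1/2$. Fix $a\in(0,1)$, and put $m=1-a$ and $w=e^r>1$. Let $U=V$ equal $w$ with probability $m/(w-a)$ and $a$ otherwise. Then $\E[U]=1$ and $c=\E[U^2]=mw+a$. As $r\to\infty$, the two atoms contribute to $\E[R_f(U,V,c)]/c$ the amounts
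\begin{align*}
    \text{at }a:&\qquad F\big(r+\ln(m/a^2)\big)+2\big(af'(a)-f(a)\big)+1+o(1),\\
    \text{at }w:&\qquad F(r-\ln m)-2F(r)-2aF'(r)+o(1).
\end{align*}
These expansions use $w/c=1/m+O(e^{-r})$, $F(r)=O(r)$ and $0\leq F'\leq1$ on $[0,\infty)$. By \eqref{eq:moment}, the sum of the two contributions is nonpositive. Averaging with \eqref{eq:averages} gives
\[
    -2\theta\ln a-2a\theta+2\big(af'(a)-f(a)\big)+1\leq0.
\]
Letting $a\uparrow1$, we obtain $\theta\geq1/2$.

Next, put $u=e^r$ in \eqref{eq:scalar} and divide by $u$. For fixed $v>0$, as $r\to\infty$,
\[
    v\big[F(r+\ln v)-F(r)\big]-(v-1)F'(r)\leq vf'(v)-(v-1)+o(1).
\]
Averaging again yields
\[
    vf'(v)-(v-1)\geq\theta f_1(v)\geq\tfrac12f_1(v).
\]
The function $j(v)=\frac12(v-1)\ln v$ satisfies $vj'(v)-(v-1)=\frac12f_1(v)$. Thus $h=f-j$ is nondecreasing, and $h(1)=0$. For $x\geq1$, symmetry gives $0\leq h(x)=xh(1/x)\leq0$. Therefore $f=j$.

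\section{Proof of Proposition~\ref{prop:key}}\label{app:key}

Put $\kappa\defeq s^2-t=s^2+s-1$. The lower bound on $s$ says exactly that $\kappa\geq0$. The function $\delta$ is nonnegative and convex, and it decreases on $[0,1]$. For $b>0$, its tangent line at $b$ is
\begin{align}\label{eq:tangent}
    L_b(x)=t(1-b^s)+s(1-b^{-t})x,\qquad\text{and}\qquad
    \delta(x)=L_b(x)+b^s\delta(x/b).
\end{align}
We will bound $\delta(x)\delta(y)$ from below by a linear combination of $1$, $x+y$ and $xy$, whose expectation is determined by $c$.

\subsection{Auxiliary results}

\begin{fact}[Descartes' rule for exponential sums; see \cite{jameson}]\label{fact:descartes}
Let $\mu_1<\dots<\mu_n$ be real, and let $a_1,\dots,a_n$ be nonzero real numbers. The number of real zeros of $\sum_ia_ie^{\mu_ir}$, counted with multiplicity, is at most the number of sign changes in $a_1,\dots,a_n$.
\end{fact}

\begin{lemma}\label{lem:hinge}
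Let $d,k>0$, $0\leq B\leq k$ and $h\geq0$ satisfy $Bh\leq dk$. Put $m(p)=\max\{d-kp,\,0,\,Bp-h\}$. Then, for all $p,q\geq0$,
\[
    m(p)m(q)\geq d^2-dk(p+q)+B^2pq.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $H$, and assume that $p\leq q$. If $q\leq d/k$, then $m(p)m(q)\geq(d-kp)(d-kq)\geq H$.

Suppose that $q>d/k$ and $B^2p\leq dk$. Then $H$ is nonincreasing in $q$, so it is at most its value at $q=d/k$. This value is $dp(B^2-k^2)/k\leq0$.

Finally, suppose that $B^2p>dk$, and put $p_*=dk/B^2<p$. Since $Bp_*\geq h$,
\[
    m(p)m(q)\geq B^2(p-p_*)(q-p_*)=\frac{d^2k^2}{B^2}-dk(p+q)+B^2pq\geq H.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:young}
If $1/2\leq s\leq3/4$, $0<p\leq1$ and $q\geq1$, then
\[
    \delta(p)+\delta(q)\geq st(1-p^s)(q-1).
\]
\end{lemma}

\begin{proof}
Let $\xi=1-p^s\in[0,1)$. Then $\delta(p)=s(1-\xi)^{1/s}-s+\xi$. This function of $\xi$ and its derivative vanish at $0$, and its second derivative is at least $t/s$. Hence $\delta(p)\geq t\xi^2/(2s)$.

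Choose $b$ with $b^{-t}=1-t\xi$. From $\delta(q)\geq L_b(q)$, we get
\[
    st\xi(q-1)-\delta(q)\leq t\big[(1-t\xi)^{-s/t}-1-s\xi\big]
    \leq t\xi^2\big[s^{-s/t}-1-s\big].
\]
The last step holds because the first bracket is a power series in $\xi$ with nonnegative coefficients, starting at $\xi^2$. Since $n=s/t\leq3$,
\[
    s^{-s/t}=\left(1+\frac1n\right)^n\leq\left(\frac43\right)^3<1+\sqrt2\leq1+s+\frac1{2s}.
\]
Combining these bounds proves the lemma.
\end{proof}

\subsection{The case $c\leq1$}

We have $M(1)=M'(1)=0$ and
\[
    M''(c)=st\,c^{s-2}\big[t(1+s)c-s(1+t)\big].
\]
Since $t<s$, this is negative for $c\leq1$. Thus $M(c)\leq0$, and \eqref{eq:key} follows from $\delta\geq0$.

\subsection{The case $c>1$, with $s\geq1/\sqrt2$ or $c\leq30$}

Define $\gamma\geq0$ by
\[
    \gamma^2=\max\left\{0,\ \frac{1-2s^2}{2st}\right\}.
\]
The inequality $\kappa\geq0$ gives $\gamma^2\leq1/2$. Put $r=\ln c$, $b=c^\gamma$, and
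\[
    d=t(1-c^{-s}),\qquad k=s(c^t-1),\qquad B=s(1-b^{-t}),\qquad h=t(b^s-1).
\]
Then $L_{1/c}(x)=d-kx$ and $L_b(x)=Bx-h$. Since $1\leq b\leq c$, we have $0\leq B\leq k$.

We check that $Bh\leq dk$. If $s\geq1/\sqrt2$, then $\gamma=0$ and $B=0$. Otherwise $c\leq30$. Put $w=s-t$. Using $\sinh(\gamma x)\leq\gamma\sinh x$ for $x\geq0$, we obtain
\[
    \frac{Bh}{dk}
    =c^{w(1+\gamma)/2}\,
    \frac{\sinh(\gamma sr/2)\sinh(\gamma tr/2)}{\sinh(sr/2)\sinh(tr/2)}
    \leq\gamma^2c^{w(1+\gamma)/2}.
\]
Here $\gamma^2=1-2w/(1-w^2)$. Thus $-\ln(\gamma^2)$ is a power series in $w$ with nonnegative coefficients and no constant term, so $-\ln(\gamma^2)/w$ increases with $w$. We have $w\geq\sqrt5-2$, and $\gamma^2=1/2$ at $w=\sqrt5-2$. Therefore,
\[
    \frac{-\ln(\gamma^2)}{w}\geq\frac{\ln2}{\sqrt5-2}>2.93
    >\frac{1+1/\sqrt2}{2}\ln30\geq\frac{1+\gamma}{2}\ln c.
\]
This proves $Bh\leq dk$.

By Lemma~\ref{lem:hinge}, $\E[\delta(P)\delta(Q)]\geq d^2+(B^2-2dk)/c$. Substituting the values of $d,k,B$ gives
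\[
    c^{1+s}\,\E[\delta(P)\delta(Q)]-M(c)\geq N(r),
\]
where
\[
    N(r)\defeq\kappa e^r+(1-s^2)e^{tr}-2s^2e^{(s-\gamma t)r}+s^2e^{(s-2\gamma t)r}-st.
\]
Regard $N$ as a function on $\R$. Direct differentiation shows that
\[
    N(0)=N'(0)=0,\qquad N''(0)=st(2s^2-1+2\gamma^2st)\geq0.
\]
Since $s-2\gamma t\geq s-\sqrt2\,t>0$, the constant term $-st$ has the smallest exponent, and $N(r)\to-st$ as $r\to-\infty$. At most one other coefficient is negative, even after equal exponents are combined. By Fact~\ref{fact:descartes}, $N$ has at most three real zeros.

If $N''(0)>0$, then $N$ has a double zero at $0$ and is positive on both sides near $0$. It has a third zero in $(-\infty,0)$, and hence none in $(0,\infty)$. If $N''(0)=0$, then $0$ is the only zero and has multiplicity three, so $N$ changes sign there from negative to positive. In both cases $N(r)>0$ for $r>0$, which proves \eqref{eq:key}.

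\subsection{The case $s<1/\sqrt2$ and $c>30$}

In this case $0.29<t<0.39$ and $t/s<0.62$. Put $a=1/c$, $b=c^{t/s}$, $z=b^{-t}$, and
\[
    d=\delta(a),\qquad k=s(c^t-1),\qquad B=s(1-z),\qquad h=t(c^t-1).
\]
Then $L_a(x)=d-k(x-a)$ and $L_b(x)=Bx-h$. Again $0\leq B\leq k$. We claim that
\begin{align}\label{eq:minorant}
    \delta(x)\delta(y)\geq d^2-dk(x+y-2a)+B^2(x-a)(y-a),\qquad x,y>0.
\end{align}
By symmetry, there are three regions to consider.

\begin{enumerate}[\rm (i)]
\item Suppose that $x,y\leq a$. Then $\delta(x)\delta(y)\geq L_a(x)L_a(y)$, and \eqref{eq:minorant} follows from $B\leq k$.

\item Suppose that $x,y\geq a$. We have
\[
    c^sz=c^{1-t/s}>30^{0.38}>3.6>1/t.
\]
Hence $d\geq t-c^{-s}\geq t(1-z)$, and so $Bh=t(1-z)k\leq dk$. Moreover,
\[
    \delta(x)\geq\max\{d-k(x-a),\,0,\,B(x-a)-h\}.
\]
Lemma~\ref{lem:hinge} with $p=x-a$ and $q=y-a$ gives \eqref{eq:minorant}.

\item Suppose that $x=ap$ and $y=aq$ with $p\leq1\leq q$. The last term of \eqref{eq:minorant} is then nonpositive. Also $0\leq\delta(x)-d\leq a^s(1-p^s)$. By \eqref{eq:tangent} and Lemma~\ref{lem:young},
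\begin{align*}
    \delta(x)\delta(y)
    &\geq\delta(x)L_a(y)+da^s\delta(q)\\
    &=d^2-dk(x+y-2a)+da^s\big[\delta(p)+\delta(q)\big]-ka(q-1)\big[\delta(x)-d\big]\\
    &\geq d^2-dk(x+y-2a)+a^s(1-p^s)(q-1)(std-ka).
\end{align*}
Since $d=a[t(c-1)-(c^t-1)]$,
\[
    std-ka=sa\big[t^2(c-1)-(1+t)(c^t-1)\big].
\]
The ratio $(c^t-1)/(c-1)$ decreases in $c$. Thus $std\geq ka$ follows from
\[
    \frac{29t}{1+t}\geq\frac{30^t-1}{t}.
\]
Both sides increase with $t$. On $[0.29,1/3]$, the left-hand side exceeds $6.5$ and the right-hand side is below $6.4$. On $[1/3,0.39]$, the left-hand side is at least $7.25$ and the right-hand side is below $7.2$. This proves \eqref{eq:minorant} in the last region.
\end{enumerate}

Taking expectations in \eqref{eq:minorant} gives $\E[\delta(P)\delta(Q)]\geq d^2+B^2(a-a^2)$. After substitution,
\begin{align}
    c^{1+s}\,\E[\delta(P)\delta(Q)]-M(c)
    &\geq\kappa(c-1)+(c^t-1)-(s^2-B^2)(c-1)c^{-t}\nonumber\\
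    &\geq\frac{c-1}{c^s}\Big[\kappa c^s+1-c^{-t}-s^2(2-z)c^{\kappa/s}\Big].\label{eq:last}
\end{align}
The second line uses $s^2-B^2=s^2z(2-z)$, $zc^{s-t}=c^{\kappa/s}$ and $c-1\leq c$.

Put $n=s^2/t\in[1,1.71]$. The arithmetic--geometric mean inequality with weights $\kappa/s^2$ and $t/s^2$ gives
\[
    s^2(2-z)c^{\kappa/s}\leq\kappa c^s+t(2-z)^n.
\]
Since $c^{-t}=z^{s/t}$, the bracket in \eqref{eq:last} is at least $1-G(z)$, where
\[
    G(z)\defeq t(2-z)^n+z^{s/t}.
\]
It remains to show that $G(z)\leq1$. We have $z^{s/t}<30^{-0.29}<3/8$. Thus $z\in[0,z_1]$, where $z_1=(3/8)^{t/s}\in(1/2,1)$. The function $G$ is convex on $[0,1]$, so
\[
    G(z)\leq\max\{G(0),G(z_1)\}\leq\max\left\{t\,2^n,\ t\left(\frac32\right)^n+\frac38\right\}.
\]
Finally, $t=1/(n+2-t)\leq1/(n+1.6)$. For fixed $\rho>0$, the function $n\mapsto\rho^n/(n+1.6)$ is log-convex, so its maximum on $[1,1.71]$ is attained at an endpoint. For $\rho=2$, both endpoint values are below $0.99$. For $\rho=3/2$, both are below $0.61$. Hence $G(z)<1$, and \eqref{eq:key} holds in this case as well.

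\end{document}
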